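\documentclass[12pt,a4paper]{amsart}
\usepackage{a4wide}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{Thm}{Theorem}[section]
\newtheorem{Lem}[Thm]{Lemma}
\newtheorem{Prop}[Thm]{Proposition}
\theoremstyle{definition}
\newtheorem{Ex}[Thm]{Example}

\DeclareMathOperator{\Alt}{Alt}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Out}{Out}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\Bis}{Bis}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\dom}{dom}
\renewcommand{\phi}{\varphi}
\newcommand{\eps}{\varepsilon}
\newcommand{\CC}{\mathcal{C}}
\newcommand{\DD}{\mathcal{D}}
\newcommand{\EE}{\mathcal{E}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\da}{^{\downarrow}}
\newcommand{\hf}{\lfloor n/2\rfloor}

\begin{document}

\title{Embedding in finite factorisable restriction monoids}
\author{Claude}
\date{Autonomous unpublished manuscript}


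\thanks{{\it Mathematics Subject Classification (2020):} 20M10, 20M30, 20D35.\\
{\it Key words:} Restriction semigroup, factorisable monoid, proper cover, semidirect product, local bisection.}

\begin{abstract}
We prove that a restriction semigroup of finite order $n$ embeds in a factorisable restriction monoid of order at most $\hf!\,e^{O(\sqrt n)}$, and that it has a proper cover, obeying the same bound, inside a finite semidirect product of a semilattice by a monoid. Both bounds are optimal up to a factor $e^{o(n)}$. We also determine which restriction monoids, finite or not, have an identity preserving embedding in a factorisable one.
\end{abstract}

\maketitle

\section{Introduction}

Restriction semigroups keep the two unary operations $a\mapsto aa^{-1}$ and $a\mapsto a^{-1}a$ of an inverse semigroup, written $a^+$ and $a^*$, and give up the inversion itself. Monoids are among them, and take the place that groups have in the theory of inverse semigroups. We refer to \cite{notes} for their history and basic properties.

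Every inverse semigroup embeds in a factorisable inverse monoid, as Chen and Hsieh showed in \cite{CH}, and McAlister and Reilly \cite{MR} obtained the $E$-unitary covers from embeddings of this kind. The underlying fact is that a partial bijection extends to a permutation, possibly of a larger set. For a finite set no enlargement is needed, so these constructions preserve finiteness.

The corresponding theory for restriction semigroups was built in several steps. Szendrei found proper covers inside $W$-products \cite{Sz12} and embeddings in almost left factorisable restriction semigroups \cite{Sz13}; Kudryavtseva \cite{K} gave other proofs, and related work is in \cite{GSz} and \cite{Jones}. Gould, Hartmann and Szendrei \cite{GHS} then proved that every restriction semigroup embeds in a factorisable restriction monoid, and has a proper cover inside a semidirect product of a semilattice by a monoid acting by automorphisms, indeed by a group. Their proof passes through a free restriction monoid. The factorisable monoid and the cover that it produces are infinite even for finite semigroups, and, as they point out, the embedding does not preserve the identity.

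In this paper we remove both limitations as far as this is possible, and we find the cost of doing so. We show that a restriction monoid has an identity preserving embedding in a factorisable one precisely when $a^+=1$ and $a^*=1$ hold for the same elements $a$. Applied after adjoining an identity, this gives back the embedding theorem of \cite{GHS}. Next, we embed every finite restriction semigroup in a finite factorisable restriction monoid, and obtain a cover inside a finite semidirect product. Finally, we prove that for semigroups of order $n$ the size of the smallest such monoid, and that of the smallest such cover, are in the worst case
\[
\hf!\;e^{o(n)}.
\]
For comparison, $2^n$ elements suffice for the factorisable monoid if the semigroup is inverse, and Jones \cite[Section 4]{Jones} constructs proper covers with at most $n(n+1)$ elements if no semidirect product is asked for. The three results are collected in Theorem \ref{main}.

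The embeddings are short to describe. They start from Lawson's representation of a restriction semigroup by local bisections of a category \cite{Law}, and add zero arrows so that local bisections extend to global ones. Most of the work goes into the lower bound. We exhibit a restriction monoid of at most $n$ partial bijections such that any group extending them to permutations, on any larger set, has at least $\frac12\bigl(n/2-O(n^{2/3})\bigr)!$ elements. This step, and only this step, uses the classification of finite simple groups. In the last section we show that two further features of the construction in \cite{GHS} cannot be kept in the finite case.

\section{Preliminaries}

Mappings are written on the right, except for the action of a monoid on a semilattice. The symmetric inverse monoid on $X$ is $I(X)$, and $1_E$ is the identity map on $E$. Logarithms are natural unless a base is shown.

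\subsection{Restriction semigroups} \cite{notes}\quad
A \emph{restriction semigroup} is a semigroup $S$ with unary operations ${}^+$ and ${}^*$ satisfying
\[
x^+x=x,\quad x^+y^+=y^+x^+,\quad (x^+y)^+=x^+y^+,\quad xy^+=(xy)^+x,\quad (x^+)^*=x^+
\]
and the left-right duals of these identities. Subsemigroups, morphisms and embeddings of restriction semigroups are always taken in type $(2,1,1)$. The elements $a^+$ are the \emph{projections}; they form a semilattice $P(S)$. We have $(ab)^+=(ab^+)^+\le a^+$, and dually. The \emph{natural partial order} is given by $a\le b$ if $a=a^+b$. For each $a\in S$, the map
\[
\theta_a\colon e\mapsto (ea)^*
\]
is an isomorphism from the ideal of $P(S)$ generated by $a^+$ onto that generated by $a^*$, and its inverse is $e\mapsto(ae)^+$.

A \emph{restriction monoid} is a restriction semigroup with an identity, which is then a projection. Adjoining a new identity to a restriction semigroup gives a restriction monoid. Another example is $I(X)$, where $a^+$ and $a^*$ are the identity maps on the domain and the range of $a$.

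Write $a\mathrel{\sigma}b$ if $ea=eb$ for some projection $e$. Then $S$ is \emph{proper} if $\sigma$-related elements $a,b$ are equal whenever $a^+=b^+$ or $a^*=b^*$. A \emph{proper cover} of $S$ is a proper restriction semigroup together with a morphism onto $S$ that is injective on projections.

\subsection{Semidirect products and factorisability} \cite{GHS}, \cite{Sz13}\quad
Let a monoid $T$ act on the left on a semilattice $Y$ by automorphisms $\alpha_t$. The \emph{semidirect product} $Y\rtimes T$ is the set $Y\times T$ with
\[
(y,t)(z,u)=(y\wedge\alpha_t(z),tu),\quad (y,t)^+=(y,1),\quad (y,t)^*=(\alpha_t^{-1}(y),1).
\]
It is a proper restriction semigroup, and so are its subsemigroups. All our semidirect products are of this kind.

For a restriction monoid $F$, put $U(F)=\{u\in F:u^+=u^*=1\}$. This is a submonoid, and $F$ is \emph{factorisable} if $F=P(F)U(F)$. For $e,e'\in P(F)$ and $u,u'\in U(F)$ we have
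\begin{equation}\label{fact}
eu\cdot e'u'=e(ue')^+\cdot uu',\qquad (eu)^+=e,\qquad eu=u(eu)^*.
\end{equation}
Hence, in any restriction monoid $F$, the set $P(F)U(F)$ is a factorisable restriction submonoid. The next lemma is the usual passage from embeddings to covers (compare \cite{MR} and \cite[Theorem 3.12]{Sz13}).

\begin{Lem}\label{cover}
Let $S$ be a subsemigroup of a factorisable restriction monoid $F$. Then $S$ has a proper cover which is a subsemigroup of $P(F)\rtimes U(F)$ contained in $P(S)\times U(F)$.
\end{Lem}

\begin{proof}
The monoid $U(F)$ acts on $P(F)$ by the automorphisms $\alpha_u(e)=(ue)^+$, with inverses $\theta_u$. By \eqref{fact}, the map $(e,u)\mapsto eu$ is a morphism of $P(F)\rtimes U(F)$ onto $F$. It is injective on projections, so the preimage of $S$ is a proper cover of $S$. If $eu\in S$, then $e=(eu)^+\in P(S)$.
\end{proof}

\subsection{Local bisections} \cite{KL}, \cite{Law}\quad
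Let $\CC$ be a small category, with arrows composed from left to right and objects identified with identity arrows. A \emph{local bisection} of $\CC$ is a set of arrows no two of which have the same source or the same target. The local bisections form a restriction monoid $\Bis(\CC)$, in which $AB$ is the set of all composites $ab$ with $a\in A$ and $b\in B$, and $A^+$ and $A^*$ are the sets of sources and of targets of $A$. Its identity is the set of all objects.

A restriction semigroup $S$ gives a category $\CC(S)$ with object set $P(S)$, in which each $a\in S$ is an arrow from $a^+$ to $a^*$ and composition is the multiplication of $S$.

\begin{Prop}\cite[Theorem 4.2]{Law}\label{lawson}
The map $a\mapsto a\da=\{b\in S:b\le a\}$ embeds $S$ in $\Bis(\CC(S))$.
\end{Prop}

If $S$ is a monoid then $1\da=P(S)$, so this embedding preserves the identity.

\subsection{Groups with a large alternating section} \cite{DM}, \cite{KlL}\quad
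Throughout the paper, $p$ is a prime exceeding a suitable absolute constant. We call a finite group \emph{heavy} if $\Alt(p)$ is a quotient of one of its subgroups, and \emph{light} otherwise. As $\Alt(p)$ is simple, the light groups are closed under subgroups, quotients and extensions. Soluble groups and permutation groups of degree less than $p$ are light.

The following is a weak form of a known bound (compare \cite[Section 5.7]{DM}).

\begin{Lem}\label{linear}
If $\GL_d(\FF)$ has a heavy finite subgroup for some field $\FF$, then $d>p/6$.
\end{Lem}

\begin{proof}
We may assume $\FF$ algebraically closed. Choose $\ell\in\{2,3\}$ different from its characteristic. The group $\Alt(p)$ contains an elementary abelian $\ell$-group of rank $\lfloor p/3\rfloor$, which is therefore a quotient of a finite $\ell$-subgroup $Q$ of $\GL_d(\FF)$. By Maschke's theorem, and since irreducible representations of $\ell$-groups are monomial, $Q$ consists of monomial matrices in a suitable basis. Its diagonal subgroup has at most $d$ generators. The index of that subgroup is a power of $\ell$ dividing $d!$, so is at most $\ell^{d-1}$. Thus $Q$ has a generating set of size at most $2d-1$, and $\lfloor p/3\rfloor\le 2d-1$.
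\end{proof}

We use the classification of finite simple groups in the following form \cite[Chapter 5]{KlL}. Apart from finitely many groups, a non-abelian finite simple group is alternating, or an exceptional group of Lie type, or classical. An exceptional group is a section of $\GL_{248}(\FF)$ for a finite field $\FF$. A classical group of dimension $d$ is a section of $\GL_d(\FF)$ for a finite field $\FF$, and has order at least $2^{d(d-2)/4}$. Moreover, the outer automorphism group of every finite simple group is soluble.

\begin{Lem}\label{simple}
A heavy simple group of order less than $2^{p^2/200}$ is isomorphic to $\Alt(m)$ for some $m$ with $p\le m<p^2$.
\end{Lem}

\begin{proof}
As $p$ is large, Lemma \ref{linear} excludes the exceptional groups, and the finitely many remaining exceptions are light. A heavy classical group has dimension $d>p/6$, and then $d(d-2)/4>p^2/200$. So the group is some $\Alt(m)$, and its order gives the bounds on $m$.
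\end{proof}

\section{Main result}

We first construct the embeddings and count their elements. After that we define the semigroups which show that the count cannot be substantially lowered, and study the groups that they force.

A local bisection may fail to extend to a global one simply because the category has too few arrows. Let $\eps$ be an equivalence relation on the objects of $\CC$ which relates the source and the target of every arrow. Form $\CC^\eps$ by adding a \emph{zero arrow} $0_{x,y}$ from $x$ to $y$ for each $(x,y)\in\eps$, with the rule that a composite involving a zero arrow is the zero arrow with the appropriate ends. Then $\CC^\eps$ is a category, and $\Bis(\CC)$ is a restriction submonoid of $\Bis(\CC^\eps)$.

\begin{Lem}\label{complete}
Let $B=\Bis(\CC^\eps)$ and $A\in B$. If $|Q\setminus A^+|=|Q\setminus A^*|$ for every $\eps$-class $Q$, then $A\in P(B)U(B)$.
\end{Lem}

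\begin{proof}
For each class $Q$ choose a bijection $\beta\colon Q\setminus A^+\to Q\setminus A^*$, and add to $A$ the arrows $0_{x,x\beta}$. The result is an element $A'\in U(B)$ with $A=A^+A'$.
\end{proof}

\begin{Lem}\label{unital}
Let $S$ be a restriction monoid in which $a^+=1$ if and only if $a^*=1$. Then $S$ has an identity preserving embedding in a factorisable restriction monoid.
\end{Lem}

\begin{proof}
Put $U=U(S)$. By hypothesis, the conditions $a\in U$, $a^+\in U$ and $a^*\in U$ are equivalent. If $ab\in U$, then $a^+\ge(ab)^+=1$ and $b^*\ge(ab)^*=1$, so $a,b\in U$. Regarding $U$ as a category with one object, we see that $a\mapsto\{a\}\cap U$ is an identity preserving morphism $S\to\Bis(U)$.

Take an infinite set $J$ with $|J|\ge|S|$, and let $\DD$ be the disjoint union of $\CC(S)$ and of copies $U\times\{j\}$ $(j\in J)$ of the category $U$. By Proposition \ref{lawson} and the previous paragraph,
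\[
a\phi=a\da\cup\bigl((\{a\}\cap U)\times J\bigr)
\]
defines an identity preserving embedding of $S$ in $\Bis(\DD)$. Let $\eps$ be the universal relation on the objects of $\DD$. If $a\in U$, then $(a\phi)^+$ and $(a\phi)^*$ contain every object. Otherwise both sets have complements of cardinality $|J|$. By Lemma \ref{complete}, $S\phi$ lies in the factorisable submonoid $P(B)U(B)$ of $B=\Bis(\DD^\eps)$.
\end{proof}

In the finite case no new objects are needed, and we take $\eps$ as small as possible.

\begin{Lem}\label{upper}
Let $S$ be a restriction semigroup of finite order $n$, and let $\eps$ be the equivalence relation on $P(S)$ generated by the pairs $(a^+,a^*)$. Then $F=\Bis(\CC(S)^\eps)$ is factorisable, and $|F|\le\hf!\,e^{O(\sqrt n)}$ with an absolute implied constant.
\end{Lem}

\begin{proof}
If $A\in F$ and $Q$ is an $\eps$-class, then $|Q\cap A^+|=|Q\cap A^*|$. Since $Q$ is finite, Lemma \ref{complete} applies, and $F$ is factorisable.

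Let $Q$ be a class with $k$ elements, and let $m$ be the number of $a\in S$ with $a^+\in Q$. Of these $m$ arrows, $k$ are identities, and the others form a connected graph on $Q$. Hence
\begin{equation}\label{half}
k\le (m+1)/2.
\end{equation}
Let $b_Q$ be the number of elements of $F$ whose sources lie in $Q$, so that $|F|=\prod_Q b_Q$. Such an element consists of some number $j$ of arrows from $S$, together with zero arrows forming a partial bijection between two sets of size $k-j$. The number of partial bijections between two sets of size $l$ is
\[
\sum_{h=0}^l\binom lh^2(l-h)!\le l!\sum_{h\ge0}\frac{l^h}{(h!)^2}\le l!\,e^{2\sqrt l}.
\]
Also $k!/(k-j)!\ge(k!)^{j/k}\ge(k/e)^j$. Therefore
\[
b_Q\le e^{2\sqrt k}\sum_{j=0}^k\frac{m^j}{j!}(k-j)!\le k!\,\exp\bigl(2\sqrt k+em/k\bigr).
\]
By Stirling's formula, $\log b_Q\le\psi(k)+O(\sqrt m)$, where $\psi(x)=x\log x-x+em/x$. The function $\psi$ is convex, so by \eqref{half} we have $\psi(k)\le\max\{\psi(1),\psi((m+1)/2)\}$. Both values are at most $\frac m2\log\frac m{2e}+O(\sqrt m)$. Thus, for an absolute constant $c>0$,
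\[
\log b_Q\le\frac m2\log\frac m{2e}+c\sqrt m .
\]
Let $m_1,\dots,m_s$ be the values of $m$ for the various classes. Their sum is $n$, so
\[
\log|F|\le\frac n2\log\frac n{2e}+\sum_{i=1}^s\sqrt{m_i}\Bigl(c-\frac{\sqrt{m_i}}2\log\frac n{m_i}\Bigr).
\]
For $1\le m\le n/2$ we have $\sqrt m\log(n/m)\ge\min\{\frac12\log n,\;n^{1/4}\log2\}$. So, once $n$ is large, the summands with $m_i\le n/2$ are negative. There is at most one other summand, and it is at most $c\sqrt n$. Stirling's formula now gives the bound.
\end{proof}

We turn to the lower bound. Let $K$ be an integer with $2\le K\le\sqrt p$. Take $K+6$ sets of size $p$, called \emph{lines},
\[
W_1,\dots,W_K,\quad V,\ V',\quad C_1,\ C_2,\ C_3,\ C_4,
\]
arranged as follows. Two lines have exactly one common point if they belong to one of the three \emph{triangles}
\begin{equation}\label{tri}
\{W_1,C_1,C_2\},\qquad\{C_1,C_2,C_3\},\qquad\{C_3,C_4,W_2\},
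\end{equation}
and are disjoint otherwise. No point lies on three lines. Let $X$ be the union of the lines, so that $|X|=(K+6)p-8$. Put $Z_a=W_1\cup\dots\cup W_a$ for $0\le a\le K$. Let $\EE$ consist of $X$, the empty set, all singletons, the lines $C_1,\dots,C_4$, and the sets
\begin{equation}\label{std}
Z_a\cup W\qquad\bigl(0\le a\le K,\ W\in\{W_1,\dots,W_K,V,V'\}\bigr).
\end{equation}
Notice that every $Z_a$ belongs to $\EE$.

Choose bijections $\beta_i\colon W_i\to V$ $(1\le i\le K)$ and $\eta_j\colon C_j\to V$ $(1\le j\le4)$. Choose also bijections $\zeta_0,\zeta_1,\zeta_2\colon V'\to V$ such that $\zeta_0^{-1}\zeta_1$ and $\zeta_0^{-1}\zeta_2$ generate $\Sym(V)$. Let $\Gamma\subseteq I(X)$ consist of the $K+7$ maps
\[
\gamma_i=1_{Z_{i-1}}\cup\beta_i\ \ (1\le i\le K),\qquad
\delta_j=1_{Z_K}\cup\zeta_j\ \ (0\le j\le2),\qquad
\eta_j\ \ (1\le j\le4),
\]
and put
\[
S_{p,K}=\{1_E:E\in\EE\}\cup\{1_E\gamma:E\in\EE,\ \gamma\in\Gamma\}.
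\]

\begin{Lem}\label{example}
The set $S_{p,K}$ is a restriction submonoid of $I(X)$ containing $\Gamma$, and
\[
|S_{p,K}|\le(2K+13)p+2(K+3)^2.
\]
\end{Lem}

\begin{proof}
The lines $W_1,\dots,W_K,V,V'$ are pairwise disjoint, so two sets in \eqref{std} intersect in another such set or in $\emptyset$. Each $C_j$ meets the union of these lines in a single point, and meets another $C_{j'}$ in at most one point. Hence $\EE$ is closed under intersection.

Every $\gamma\in\Gamma$ has the form $1_Z\cup\beta$, where $Z$ is one of the sets $Z_a$, and $\beta$ maps a line $W$ disjoint from $Z\cup V$ onto $V$. Its domain $Z\cup W$ and its range $Z\cup V$ belong to $\EE$. The members of $\EE$ contained in the domain are singletons, subsets of $Z$, or the sets $Z_a\cup W$ with $Z_a\subseteq Z$. The same holds for the range, with $V$ in place of $W$. It follows that $\EE$ is closed under taking images and preimages by $\gamma$. In particular, $S_{p,K}$ is closed under ${}^+$ and ${}^*$.

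For $E\in\EE$ we have $\gamma1_E=1_{E\gamma^{-1}}\gamma$. For $\gamma'\in\Gamma$ we have $\gamma\gamma'=1_Z\gamma'$, because $V$ is disjoint from $\dom\gamma'$. So $S_{p,K}$ is closed under multiplication. It contains $1_X$, and hence $\Gamma$.

There are at most $|X|+6+(K+1)(K+2)$ projections. Any other element is the restriction of some $\gamma=1_Z\cup\beta$ to a point of $W$ or to a set $Z_a\cup W$. There are at most $(K+7)(p+K+1)$ of these, and the bound follows.
\end{proof}

Without the lines $C_j$, the maps $\gamma_i$ and $\delta_j$ would extend to elements of $\Sym(p)\wr\Sym(K+2)$, a group which is smaller than $\Sym(Kp)$ by a factor of roughly $K^{Kp}$. The triangles are there to rule out such imprimitive groups. To exploit them, we need to know that in a group of moderate order the heavy composition factors come from subgroups that commute. These subgroups are instances of the perfect subnormal subgroups which Wielandt \cite{W} attached to non-abelian composition factors.

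Let $G$ be a heavy group with $|G|<2^{p^2/200}$. Let $R$ be its largest light normal subgroup, and let $N/R$ be the socle of $G/R$. All minimal normal subgroups of $G/R$ are heavy, so Lemma \ref{simple} gives
\[
N/R=N_1/R\times\dots\times N_r/R,\qquad N_l/R\cong\Alt(m_l),\qquad p\le m_l<p^2.
\]
Let $M_l/R$ be the product of all these factors except $N_l/R$. Let $L_l$ be the smallest normal subgroup of $N_l$ with light quotient. It is characteristic in $N_l$, hence normal in $N$. Since light groups are closed under extensions, every non-trivial quotient of $L_l$ is heavy; in particular $L_l$ is perfect. Conjugation permutes the subgroups $N_l$, and this defines an action of $G$ on the indices $1,\dots,r$.

\begin{Lem}\label{commute}
The group $G/N$ is light, and $[L_k,L_l]=1$ whenever $k\ne l$.
\end{Lem}

\begin{proof}
From $(p!/2)^r\le|G|$ we get $r<p$. The socle of $G/R$ has trivial centraliser, so $G/N$ embeds in $\Out(N/R)$. The latter is an extension of a soluble group by a subgroup of $\Sym(r)$, and so is light.

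Suppose that $[L_k,L_l]\neq1$. Factor $L_kL_l$ by a normal subgroup which is maximal subject to being properly contained in $[L_k,L_l]$, and let $L$ and $L'$ be the images of $L_k$ and $L_l$. Then $D=[L,L']$ is a minimal normal subgroup of $LL'$. It is light, since $[L_k,L_l]\le N_k\cap N_l=R$. If $L$ centralised $D$, the three subgroups lemma would give $[[L,L],L']=1$, and so $D=1$ because $L$ is perfect. Hence $L$ acts non-trivially on $D$, and so does $L'$. We show that $|D|\ge2^{p^2/36}$, which contradicts the bound on $|G|$.

Assume that $D$ is abelian. Then the actions of $L$ and $L'$ on $D$ commute, and make $D$ an irreducible module for $L\times L'$ over a prime field. The vectors fixed by $L$ form a proper submodule, so only $0$ is fixed by $L$; likewise for $L'$. This remains true after extending scalars to the algebraic closure. An irreducible submodule of the extended module is a tensor product of an $L$-module and an $L'$-module, neither of which can be trivial. The images of $L$ and $L'$ on these two modules are therefore heavy, and Lemma \ref{linear} gives $\dim D>(p/6)^2$.

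Assume now that $D$ is a direct product of $s$ non-abelian simple groups. They are light, and $LL'$ permutes them transitively. The automorphisms of $D$ that preserve every factor form a light group, because the outer automorphism groups of the factors are soluble. The images of $L$ and $L'$ in $\Aut D$ are heavy, so both groups permute the factors non-trivially. These two permutation actions commute, since $D$ preserves every factor. The orbits of the normal subgroup $L$ have a common size, which is at least $p$. If there are several of them, then $L'$ permutes them transitively, so there are at least $p$ of them. If $L$ is transitive, then the image of $L'$ is semiregular, so $s\ge p!/2$. In both cases $s\ge p^2$, and $|D|\ge2^{p^2}$.
\end{proof}

We keep this notation. Let $\phi\colon H\to\Sym(W)$ be an action of a subgroup $H\le G$ on a set $W$ of size $p$. A subgroup $L\le G$ \emph{carries} $\phi$ if $(L\cap H)\phi\supseteq\Alt(W)$. If $G$ carries $\phi$, we define the \emph{support} of $\phi$ by
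\[
\supp\phi=\{l: M_l\text{ does not carry }\phi\}.
\]

\begin{Lem}\label{support}
Suppose that $G$ carries $\phi$.
\begin{enumerate}
\item[(i)] The subgroup $N$ carries $\phi$, and $M_l\cap H\le\ker\phi$ for every $l\in\supp\phi$.
\item[(ii)] The support of $\phi$ is non-empty, and if it equals $\{l\}$ then $L_l$ carries $\phi$.
\end{enumerate}
\end{Lem}

\begin{proof}
Let $L$ carry $\phi$, and let $L'$ be normal in $L$. Then $(L'\cap H)\phi$ is normal in $\Alt(W)$ or in $\Sym(W)$. So either $L'$ carries $\phi$, or $L'\cap H\le\ker\phi$. In the second case $(L\cap H)\phi$ is a section of $L/L'$, which is therefore heavy. Applying this to the pairs $(G,N)$ and $(N,M_l)$ proves (i).

If two normal subgroups of $N$ carry $\phi$, then so does their intersection, as it contains their commutator subgroup and $\Alt(W)$ is perfect. Thus the intersection of $N$ and of all $M_l$ with $l\notin\supp\phi$ carries $\phi$. For empty support this intersection would be $R$, which is light and cannot carry $\phi$. For support $\{l\}$ it is $N_l$, and then $L_l$ carries $\phi$ because $N_l/L_l$ is light.
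\end{proof}

\begin{Prop}\label{group}
Let a finite group $G$ act on a set containing $X$, and suppose that each $\gamma\in\Gamma$ is the restriction of the permutation induced by some $\hat\gamma\in G$. Then $|G|\ge(Kp)!/2$.
\end{Prop}

\begin{proof}
Assume that $|G|<(Kp)!/2$. Since $K\le\sqrt p$, we have
\[
\log_2|G|\le\tfrac32\,p^{3/2}\log_2p<p^2/200.
\]
Let $G_i$ be the pointwise stabiliser of $Z_i$, let $H_i$ be the setwise stabiliser of $W_i$ in $G_{i-1}$, and let $\phi_i$ be the action of $H_i$ on $W_i$, so that $\ker\phi_i=G_i$. The elements
\[
\hat\gamma_i\,\hat\delta_0^{-1}\,\hat\delta_j\,\hat\gamma_i^{-1}\qquad(j=1,2)
\]
lie in $H_i$ and induce $\beta_i\zeta_0^{-1}\zeta_j\beta_i^{-1}$ on $W_i$. Hence $\phi_i$ is onto $\Sym(W_i)$. In particular $G$ is heavy, and the notation of Lemmas \ref{commute} and \ref{support} is available.

Let $K_l$ be the number of indices $i$ with $l\in\supp\phi_i$. We claim that
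\begin{equation}\label{slots}
m_l\ge pK_l\qquad(1\le l\le r).
\end{equation}
Write $M=M_l$, and consider the chain of subgroups
\[
N\ge(N\cap H_1)M\ge(N\cap G_1)M\ge(N\cap H_2)M\ge\dots\ge(N\cap G_K)M\ge M.
\]
If $l\in\supp\phi_i$, then $M\cap H_i\le N\cap G_i$ by Lemma \ref{support}(i). Therefore
\[
(N\cap H_i)M/(N\cap G_i)M\cong(N\cap H_i)/(N\cap G_i)\cong(N\cap H_i)\phi_i,
\]
and this group has order divisible by $p$, since $N$ carries $\phi_i$. So $p^{K_l}$ divides $|N:M|=m_l!/2$. As $m_l<p^2$, we obtain \eqref{slots}.

Next we show that some $\phi_i$ has a support of size one. Otherwise $\sum_lK_l\ge2K$. By \eqref{slots}, $\Alt(m_l)$ contains a direct product of $K_l$ copies of $\Alt(p)$, whence
\[
|G|\ge(p!/2)^{2K}\ge(p/3)^{2Kp}\ge(Kp)^{Kp},
\]
contrary to our assumption.

Every line is mapped onto $V$ by an element of $G$, so all lines are $G$-translates of $W_1$. Thus the setwise stabiliser of a line $W$ induces $\Sym(W)$ on it; write $\supp W$ for the support of this action. If $g\in G$ maps a line $W$ onto a line $W'$, then $\supp W'=(\supp W)g$. Also
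\begin{equation}\label{mono}
\supp W_i\subseteq\supp\phi_i,
\end{equation}
because a subgroup that carries $\phi_i$ carries the action of the whole stabiliser of $W_i$. By the previous paragraph and Lemma \ref{support}(ii), one line, and therefore every line $W$, has a support consisting of a single index $l(W)$. Moreover, the elements of $L_{l(W)}$ that stabilise $W$ induce at least $\Alt(W)$ on it.

Let $W,W',W''$ be the lines of one of the triangles \eqref{tri}, and let
\[
x\in W\cap W',\qquad y\in W\cap W'',\qquad z\in W'\cap W''.
\]
These are three distinct points. There are $g'\in L_{l(W')}$ and $g''\in L_{l(W'')}$ with $xg'=z$ and $zg''=y$, and there is $h\in L_{l(W)}$ which fixes $x$ and moves $y$. If $l(W)$ differed from both $l(W')$ and $l(W'')$, then $h$ would commute with $g'g''$ by Lemma \ref{commute}, giving
\[
yh=xg'g''h=xhg'g''=xg'g''=y.
\]
So each of the three indices equals one of the other two, which means that all three are equal. Following the triangles in \eqref{tri}, we conclude that $l(W_1)=l(W_2)$. Call this index $l$.

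For $2\le i\le K$, the element $g=\hat\gamma_2\hat\gamma_i^{-1}$ fixes $W_1$ and maps $W_2$ onto $W_i$. The first property gives $lg=l$, and the second then gives $l(W_i)=l$. By \eqref{mono}, $K_l=K$. Now \eqref{slots} yields $|G|\ge m_l!/2\ge(Kp)!/2$, a contradiction.
\end{proof}

It remains to extract such a group from a cover.

\begin{Lem}\label{lower}
Let a subsemigroup $\hat S$ of a semidirect product $Y\rtimes T$ be a proper cover of $S_{p,K}$. Then at least $(Kp)!/2$ elements of $T$ occur as second components of elements of $\hat S$.
\end{Lem}

\begin{proof}
The second components form a submonoid $T'$ of $T$, which we may assume finite. Then $G=\{\alpha_t^{-1}:t\in T'\}$ is a finite set of permutations of $Y$ closed under composition. So it is a group, of order at most $|T'|$.

The covering morphism restricts to an isomorphism between the semilattices of projections. For $x\in X$, let $(\hat x,1)$ be the projection of $\hat S$ lying over $1_{\{x\}}$. The map $x\mapsto\hat x$ identifies $X$ with a subset of $Y$. Let $\gamma\in\Gamma$, and choose $(y,t)\in\hat S$ lying over $\gamma$. If $x\in\dom\gamma$, then $\hat x\le y$, and the projection
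\[
\bigl((\hat x,1)(y,t)\bigr)^*=(\alpha_t^{-1}(\hat x),1)
\]
of $\hat S$ lies over $(1_{\{x\}}\gamma)^*=1_{\{x\gamma\}}$. Thus $\alpha_t^{-1}$ extends $\gamma$, and Proposition \ref{group} applies.
\end{proof}

We can now state the main result. Let $f(n)$ be the least number such that every restriction semigroup of order at most $n$ embeds in a factorisable restriction monoid of order at most $f(n)$. Let $g(n)$ be the least number such that every restriction semigroup of order at most $n$ has a proper cover of order at most $g(n)$ which embeds in a semidirect product of a semilattice by a monoid. That these numbers exist is part of the theorem.

\begin{Thm}\label{main}
\begin{enumerate}
\item[(i)] A restriction monoid has an identity preserving embedding in a factorisable restriction monoid if and only if, for each of its elements $a$, the conditions $a^+=1$ and $a^*=1$ are equivalent.
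\item[(ii)] Every finite restriction semigroup $S$ embeds in a finite factorisable restriction monoid, by an identity preserving embedding if $S$ is a monoid. Moreover, $S$ has a proper cover inside a semidirect product of a finite semilattice by a finite monoid.
\item[(iii)] There is an absolute constant $c$ such that, for all $n\ge2$,
\[
\hf!\,\exp\bigl(-cn^{2/3}\log n\bigr)\ \le\ f(n),\ g(n)\ \le\ \hf!\,\exp\bigl(c\sqrt n\bigr).
\]
In particular, both $f(n)$ and $g(n)$ are of the form $\hf!\,e^{o(n)}$.
\end{enumerate}
\end{Thm}

\begin{proof}
(i) Sufficiency is Lemma \ref{unital}. Conversely, by \eqref{fact}, each element $a$ of a factorisable restriction monoid $F$ can be written as $a=a^+u=ua^*$ with $u\in U(F)$. If $a^+=1$ or $a^*=1$, then $a=u$, and both equalities hold.

(ii) By Proposition \ref{lawson}, $S$ embeds in the finite factorisable monoid of Lemma \ref{upper}, and the embedding preserves the identity if there is one. Lemma \ref{cover} provides the cover.

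(iii) The upper bound for $f$ is Lemma \ref{upper}, and $g(n)\le nf(n)$ by Lemma \ref{cover}. For the lower bounds we may assume that $n$ is large. By Bertrand's postulate there is a prime $p$ with $n^{2/3}\le p\le2n^{2/3}$. Let $K$ be the largest integer with
\[
(2K+13)p+2(K+3)^2\le n.
\]
Then $K\le n^{1/3}\le\sqrt p$, and the maximality of $K$ gives $Kp=n/2-O(n^{2/3})$. In particular $K\ge2$. By Lemma \ref{example}, $S_{p,K}$ has at most $n$ elements.

Lemma \ref{lower} shows that $g(n)\ge(Kp)!/2$. If $S_{p,K}$ embeds in a factorisable restriction monoid $F$, then Lemmas \ref{cover} and \ref{lower} show that $|U(F)|\ge(Kp)!/2$, so $f(n)\ge(Kp)!/2$ as well. Finally, $(Kp)!\ge\hf!\;n^{-O(n^{2/3})}$.
\end{proof}

Any restriction semigroup with a new identity adjoined satisfies the condition in (i), so (i) contains the embedding theorem of \cite{GHS}. The bicyclic monoid shows that the condition is not automatic.

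\section{Additional remarks}

The factorial growth in Theorem \ref{main}(iii) is caused by the absence of inverses. If $S$ is an inverse semigroup of order $n$, then $\CC(S)$ is a groupoid, so any two objects of a connected component are already joined by an arrow. The proof of Lemma \ref{complete} then works without zero arrows, and $\Bis(\CC(S))$ is factorisable and has at most $2^n$ elements. On the other hand, $S_{p,K}$ is a restriction submonoid of a symmetric inverse monoid. So the lower bounds hold even for ample monoids, and even for those which embed in finite inverse monoids.

The covers in \cite{GHS} embed in semidirect products of semilattices by groups. In Theorem \ref{main}(ii) the monoid cannot be replaced by a group. Indeed, every idempotent of such a semidirect product is a projection, and idempotents lift along surjective morphisms of finite semigroups. A finite monoid that is not a group, with $a^+=a^*=1$ for all $a$, therefore has no finite cover of that kind.

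The construction in \cite{GHS} has another special feature. If $\iota$ is the identity of the free restriction monoid, viewed inside the semidirect product $\mathcal X\rtimes\Omega^*$ used there, then the free restriction monoid is exactly $\iota(\mathcal X\rtimes\Omega^*)\iota$. Consequently a restriction monoid is embedded there as a local submonoid $\iota F\iota$ of a factorisable monoid $F$. This property passes to quotients of $F$, and the next example shows that it is incompatible with finiteness. So Theorem \ref{main}(ii) cannot be obtained by taking finite quotients of that construction.

\begin{Ex}
Let $S$ be the restriction submonoid of $I(\{1,2\})$ consisting of the four projections and the map $a\colon1\mapsto2$. Suppose that $S=\iota F\iota$, where $F$ is a finite factorisable restriction monoid and $\iota\in P(F)$. Write $a=a^+u$ with $u\in U(F)$. The permutation $\theta_u$ of the finite set $P(F)$ takes $a^+$ to $a^*$, so some positive power $\theta_u^m=\theta_{u^m}$ takes $a^*$ to $a^+$. Then $b=a^*u^m$ satisfies $b^+=a^*$ and $b^*=a^+$. Hence $b\in\iota F\iota=S$, but $S$ has no such element.
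\end{Ex}

Theorem \ref{main}(iii) determines $\log f(n)$ and $\log g(n)$ up to an error $O(n^{2/3}\log n)$. We have not determined the true order of $\log f(n)-\log\hf!$, or even its sign.

\begin{thebibliography}{99}

\bibitem{CH} S. Y. Chen and S. C. Hsieh, Factorizable inverse semigroups, \emph{Semigroup Forum} \textbf{8} (1974), 283--297.

\bibitem{DM} J. D. Dixon and B. Mortimer, \emph{Permutation Groups}, Graduate Texts in Mathematics 163, Springer, 1996.

\bibitem{GSz} G. M. S. Gomes and M. B. Szendrei, Almost factorizable weakly ample semigroups, \emph{Comm. Algebra} \textbf{35} (2007), 3503--3523.

\bibitem{notes} V. Gould, \emph{Notes on restriction semigroups and related structures}, lecture notes, University of York.

\bibitem{GHS} V. Gould, M. Hartmann and M. B. Szendrei, Embedding in factorisable restriction monoids, \emph{J. Algebra} \textbf{476} (2017), 216--237; arXiv:1603.04991.

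\bibitem{Jones} P. R. Jones, Almost perfect restriction semigroups, \emph{J. Algebra} \textbf{445} (2016), 193--220; arXiv:1404.6488.

\bibitem{KlL} P. Kleidman and M. Liebeck, \emph{The Subgroup Structure of the Finite Classical Groups}, London Math. Soc. Lecture Note Series 129, Cambridge University Press, 1990.

\bibitem{K} G. Kudryavtseva, Partial monoid actions and a class of restriction semigroups, \emph{J. Algebra} \textbf{429} (2015), 342--370; arXiv:1402.5849.

\bibitem{KL} G. Kudryavtseva and M. V. Lawson, A perspective on non-commutative frame theory, \emph{Adv. Math.} \textbf{311} (2017), 378--468.

\bibitem{Law} M. V. Lawson, On Ehresmann semigroups, \emph{Semigroup Forum} \textbf{103} (2021), 953--965; arXiv:2102.12250.

\bibitem{MR} D. B. McAlister and N. R. Reilly, $E$-unitary covers for inverse semigroups, \emph{Pacific J. Math.} \textbf{68} (1977), 161--174.

\bibitem{Sz12} M. B. Szendrei, Proper covers of restriction semigroups and $W$-products, \emph{Internat. J. Algebra Comput.} \textbf{22} (2012), 1250024.

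\bibitem{Sz13} M. B. Szendrei, Embedding into almost left factorizable restriction semigroups, \emph{Comm. Algebra} \textbf{41} (2013), 1458--1483.

\bibitem{W} H. Wielandt, Eine Verallgemeinerung der invarianten Untergruppen, \emph{Math. Z.} \textbf{45} (1939), 209--244.

\end{thebibliography}

\end{document}
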